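\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newenvironment{claimproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}
\newcommand{\vomega}{\vec{\omega}}
\newcommand{\vchi}{\vec{\chi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\title{$\vec{\chi}$-bounded tournaments need not be polynomially $\vec{\chi}$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aboulker, Aubian, Charbit, and Lopes (2023) began the systematic study of classes of tournaments in which the dichromatic number $\vchi$ is bounded by a function of the clique number $\vomega$. For several such classes, including the crossing tournaments, this function is now known to be a polynomial.

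Is that always so for a hereditary class? We show that it is not, and that above a fixed polynomial every function occurs: if $f(1)=1$ and $f(n)\geq 320n^6$ for $n\geq2$, then there is a hereditary class of tournaments in which the largest dichromatic number at clique number $n$ is exactly $f(n)$. This is the analogue for tournaments of a theorem of Bria\'nski, Davies, and Walczak (2024). It implies that no countable list of obstructions describes the polynomially $\vchi$-bounded classes. We also disprove the conjecture of Aboulker et al.\ (2026) that poset tournaments are $\vchi$-bounded.
\end{abstract}

\section{Introduction}

Graphs are simple, and graphs and tournaments are finite unless we say otherwise. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A class of graphs is \textbf{hereditary} if it is closed under taking induced subgraphs. It is \textbf{$\chi$-bounded} if some function $f:\Z^+\to\Z^+$ satisfies $\chi(G)\leq f(\omega(G))$ for all its members $G$, and \textbf{polynomially $\chi$-bounded} if some polynomial does.

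Esperet conjectured that these two properties coincide for hereditary classes. Carbonero, Hompe, Moore, and Spirkl \cite{chms} constructed $K_4$-free graphs of large chromatic number whose triangle-free induced subgraphs are all $4$-colourable, and their construction was then developed into a strong refutation of the conjecture.

\begin{theorem}[Bria\'nski, Davies, and Walczak \cite{bdw}]\label{thm:bdw}
Let $f:\Z^+\to\Z^+\cup\{\infty\}$ satisfy $f(1)=1$ and $f(n)\geq\binom{3n+1}{3}$ for $n\geq2$. There is a hereditary class $\mathcal G$ of graphs with $\sup\{\chi(G):G\in\mathcal G,\ \omega(G)=n\}=f(n)$ for every $n$.
\end{theorem}

Our subject is the corresponding question for \textbf{tournaments}, the orientations of complete graphs. The \textbf{dichromatic number} $\vchi(T)$ of a tournament $T$ is the least number of acyclic sets that partition $V(T)$. For a total ordering $<$ of $V(T)$, the \textbf{backedge graph} $B(T,<)$ has vertex set $V(T)$ and has an edge $uv$ whenever $u<v$ and $v\to u$. The \textbf{clique number} $\vomega(T)$ is the minimum of $\omega(B(T,<))$ over all orderings \cite{original}. Replacing $\chi$ and $\omega$ by $\vchi$ and $\vomega$ defines \textbf{$\vchi$-bounded} and \textbf{polynomially $\vchi$-bounded} classes of tournaments. Any one backedge graph estimates the dichromatic number.

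\begin{lemma}[Nguyen, Scott, and Seymour \cite{nss}]\label{lem:nss}
If $B$ is a backedge graph of a tournament $T$, then $\chi(B)/\omega(B)\leq\vchi(T)\leq\chi(B)$.
\end{lemma}

Aboulker, Aubian, Charbit, and Lopes \cite{original} proved that substitution preserves $\vchi$-boundedness, and asked whether it also preserves polynomial bounds. Tournaments of bounded twin-width are $\vchi$-bounded, as shown by Aubian and Coulomb \cite{ac} and by Tang and Zhang \cite{tz}, and the former ask whether a polynomial suffices there too. Polynomial bounds are known for tournaments whose arcs form a union of boundedly many partial orders \cite{pod}. They are also known for \textbf{crossing tournaments}, those having as a backedge graph an interval graph ordered by left endpoints.

\begin{theorem}[Crew, Fan, Koerts, Moore, and Spirkl \cite{crossing}]\label{thm:crossing}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies $\vchi(T)\leq15\omega^4+2\omega^3\log_2\omega+6\omega^3$.
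\end{theorem}

These results leave open whether the two notions differ at all for hereditary classes of tournaments. Our main result is that they do, and that above a fixed polynomial there is no constraint whatever on the optimal bounding function.

\begin{theorem}\label{thm:main}
Let $f:\Z^+\to\Z^+\cup\{\infty\}$ satisfy $f(1)=1$ and $f(n)\geq320n^6$ for $n\geq2$. There is a hereditary class $\mathcal C$ of tournaments such that, for every $n$,
\[
\sup\{\vchi(T):T\in\mathcal C,\ \vomega(T)=n\}=f(n).
\]
Moreover, every member of $\mathcal C$ has a backedge graph whose induced subgraphs $H$ all satisfy $\chi(H)\leq16\,\omega(H)^3$.
\end{theorem}

So a $\vchi$-bounded class may need an arbitrarily fast-growing bound, even when its members have backedge graphs in a polynomially $\chi$-bounded class. Taking $f(2)$ finite and $f(3)=\infty$ gives tournaments of clique number $3$ and unbounded dichromatic number whose subtournaments of clique number $2$ have bounded dichromatic number, in analogy with \cite{chms}.

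The question of which classes are polynomially $\vchi$-bounded is the starting point of \cite{crossing}. Our construction rules out one natural form of answer.

\begin{cor}\label{cor:countable}
Let $\mathcal O_1,\mathcal O_2,\dots$ be classes of tournaments, none of them polynomially $\vchi$-bounded. There is a hereditary $\vchi$-bounded class that is not polynomially $\vchi$-bounded and includes none of the classes $\mathcal O_i$.
\end{cor}

It is shown in \cite{crossing} that Theorem \ref{thm:crossing} fails once interval graphs are replaced by chordal graphs. There is another natural generalization. A \textbf{poset tournament} is a tournament with an ordering whose forward arcs form a partial order. Every crossing tournament is one, since its forward arcs go from each interval to those lying wholly to its right. Aboulker et al.\ \cite{pod} conjectured that poset tournaments are $\vchi$-bounded. In Section \ref{sec:poset} we observe that a theorem of K\v{r}\'i\v{z} and Ne\v{s}et\v{r}il \cite{kn} yields a counterexample.

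\begin{theorem}\label{thm:poset}
For every $k$, there is a poset tournament $T$ with $\vomega(T)\leq2$ and $\vchi(T)\geq k$.
\end{theorem}

We now outline the proof of Theorem \ref{thm:main}. As in \cite{chms,bdw}, we start from a poset whose cover graph has large chromatic number and whose intervals are chains. We join two comparable elements according to their distance modulo a prime, an idea going back to Kierstead and Trotter \cite{kt}. The resulting graph is a backedge graph of our tournament.

One cannot simply use the graphs of Theorem \ref{thm:bdw} and quote that theorem. It controls the induced subgraphs of a single backedge graph, whereas the clique number of a subtournament may be attained by a different ordering. A new ordering removes some edges, so the large cliques that we rely on can disappear, and it turns some non-edges into edges. The chordal example in \cite{crossing} shows that this can destroy any bound. We therefore have to control every ordering, and hence the non-edges as well as the edges. To do so, we choose a poset whose incomparable pairs split into two partial orders, which can be handled as in \cite{pod}. Once they are dealt with, the comparable pairs reversed by the new ordering form a permutation graph, and there the distances can be read from vertex labels after a partition into four parts. The modular argument is needed only for the comparable pairs that keep their order.

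We do not settle the question for classes defined by finitely many forbidden subtournaments. In particular, it remains open whether excluding a tournament that has a matching as a backedge graph gives a polynomial bound.

\section{Tournaments with a Prescribed $\vchi$-Bounding Function}

Throughout, partial orders are strict, and $u\preceq v$ means that $u\prec v$ or $u=v$. For each $n\geq2$ we construct a countably infinite tournament $T_n$. Its finite subtournaments have clique number at most $n$ and unbounded dichromatic number, but those of clique number $m<n$ have dichromatic number at most $320m^6$.

\subsection{A Poset on Words}

Let $W$ be the set of non-empty finite words over $\Z^+$. For $u\in W$, we write $|u|$ for its length, $u_i$ for its $i$th letter, and $\ell(u)$ for its last letter. We say that $u$ \textbf{extends} $v$ if $v$ is a proper prefix of $u$. Let $<$ be the total ordering of $W$ obtained by appending the symbol $\infty$ to every word and comparing lexicographically. Thus $u<v$ if $u$ extends $v$, or if neither word extends the other and $u$ has the smaller letter at the first place where they differ.

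\begin{definition}\label{def:orders}
For $u,v\in W$ with $u<v$, we write
\begin{itemize}
\item $u\prec_1v$ if $u$ does not extend $v$;
\item $u\prec_2v$ if $u$ extends $v$, and $u_j<\ell(u)$ for some $j$ with $|v|\leq j<|u|$;
\item $u\prec v$ if $u$ extends $v$, and $u_j\geq\ell(u)$ for all $j$ with $|v|\leq j<|u|$.
\end{itemize}
When $u\preceq v$, the \textbf{distance} $d(u,v)$ is the number of words $x$ with $u\preceq x\prec v$.
\end{definition}

Exactly one of the three relations holds for each pair $u<v$.

\begin{lemma}\label{lem:orders}
The relations $\prec_1$, $\prec_2$ and $\prec$ are partial orders. If $u\preceq v\preceq w$, then $d(u,w)=d(u,v)+d(v,w)$.
\end{lemma}

\begin{proof}
Each relation is contained in $<$, so we need only check transitivity. Suppose that $u\prec_1v\prec_1w$. Let $i$ be the first place where $u$ and $v$ differ, and let $j$ be the first place where $v$ and $w$ differ. Then $u$ and $w$ first differ at place $\min(i,j)$, where $u$ has the smaller letter, so $u\prec_1w$. If $u\prec_2v\prec_2w$, then an index witnessing $u\prec_2v$ also witnesses $u\prec_2w$. If $u\prec v\prec w$, then $u_j=v_j\geq\ell(v)=u_{|v|}\geq\ell(u)$ for $|w|\leq j<|v|$, and so $u\prec w$.

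Next, let $x,y$ be distinct words with $u\preceq x\prec w$ and $u\preceq y\prec w$. Both are prefixes of $u$, so we may assume that $x$ extends $y$. As $|y|>|w|$, the inequalities defining $x\prec w$ include those defining $x\prec y$. Hence $\{x:u\preceq x\preceq w\}$ is a chain. This chain contains $v$, and splitting it at $v$ gives the formula.
\end{proof}

Let $F$ be the graph on $W$ whose edges are the pairs $u\prec v$ with $d(u,v)=1$. We will use the following sufficient condition:
\begin{equation}\label{eq:cover}
\text{if $u$ extends $v$, $\ell(u)\leq\ell(v)$, and $u_j>\ell(v)$ whenever $|v|<j<|u|$, then $uv\in E(F)$.}
\end{equation}
Indeed, these conditions give $u\prec v$, and every prefix $x$ of $u$ with $|v|<|x|<|u|$ has $\ell(x)>\ell(v)$, so $x\not\prec v$.

The next proof is Burling's recursion \cite{burling}, written for words. In the terminology of Krawczyk and Walczak \cite{kw}, the words record the plays of an on-line colouring game on forests.

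\begin{lemma}\label{lem:largechi}
The finite subgraphs of $F$ have unbounded chromatic number.
\end{lemma}

\begin{proof}
By the De Bruijn--Erd\H{o}s compactness theorem, it suffices to show that every proper colouring $\phi$ of $F$ uses infinitely many colours. Call a non-empty prefix $v$ of a word $y$ \textbf{exposed in $y$} if $y_j>\ell(v)$ whenever $|v|<j\leq|y|$. In particular, $y$ is exposed in itself. The lemma follows from the next claim.

\begin{claim}\label{claim:exposed}
Let $k,b\in\Z^+$, and let $x$ be a word, possibly empty. There is a word $y$, obtained from $x$ by appending letters that are at least $b$, such that the prefixes exposed in $y$ and longer than $x$ have at least $k$ colours.
\end{claim}

\begin{claimproof}[Proof of Claim \ref{claim:exposed}]
For $k=1$, append the letter $b$ to $x$. Suppose that the claim holds for $k$. Apply it to $x$ and $b$, obtaining a word $y'$, and let $P$ be the set of prefixes exposed in $y'$ and longer than $x$. Choose $b'$ greater than every letter of $y'$, so that $b'>b$. Apply the claim to $y'$ and $b'$, obtaining $y''$, and let $Q$ be the set of prefixes exposed in $y''$ and longer than $y'$. Let $z$ be $y''$ followed by the letter $b'$. Every letter added after $y'$ is at least $b'$, so the members of $P$ are exposed in both $y''$ and $z$.

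If $P\cup Q$ has at least $k+1$ colours, take $y=y''$. Otherwise $\phi(P)=\phi(Q)$. Every $v\in Q$ is exposed in $y''$ and has $\ell(v)\geq b'=\ell(z)$, so $z$ is adjacent to $v$ by \eqref{eq:cover}. Thus $\phi(z)\notin\phi(P)$, and $P\cup\{z\}$ has at least $k+1$ colours. Take $y=z$.
\end{claimproof}

This completes the proof of Lemma \ref{lem:largechi}.
\end{proof}

\subsection{The Tournaments $T_n$}

Fix $n\geq2$, and use Bertrand's postulate to choose a prime $p$ with $2n<p<4n$. A residue in $\Z_p$ is \textbf{short} if it is one of $\pm1,\dots,\pm(n-1)$. A \textbf{window} is a set of at most $n$ cyclically consecutive residues. Two distinct residues in a window differ by a short residue, and $\Z_p$ can be partitioned into four windows.

For $u\preceq v$, let $\delta(u,v)$ be the residue of $d(u,v)$ modulo $p$, and put $\delta(v,u)=-\delta(u,v)$. By Lemma \ref{lem:orders},
\begin{equation}\label{eq:additive}
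\delta(u,w)=\delta(u,v)+\delta(v,w)\quad\text{for all $u,v,w$ in a chain of $\prec$, taken in any order.}
\end{equation}

\begin{definition}\label{def:Tn}
The tournament $T_n$ has vertex set $W$. For $u<v$, we have $v\to u$ if $u\prec v$ and $\delta(u,v)$ is short, and $u\to v$ otherwise.
\end{definition}

\begin{lemma}\label{lem:top}
The finite subtournaments of $T_n$ have clique number at most $n$ and unbounded dichromatic number.
\end{lemma}

\begin{proof}
Let $K$ be a clique of $B(T_n,<)$, and let $v\in K$. Then $K$ is a chain of $\prec$. By \eqref{eq:additive}, the residues $\delta(v,u)$ for $u\in K\setminus\{v\}$ are distinct and short, and any two of them differ by a short residue. The short residues split into the $n-1$ pairs $\{j,j-n\}$ with $1\leq j<n$, and $n$ is not short because $p>2n$. So at most one residue from each pair occurs, and $|K|\leq n$.

Since $1$ is short, $F$ is a subgraph of $B(T_n,<)$. The second assertion now follows from Lemmas \ref{lem:nss} and \ref{lem:largechi}.
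\end{proof}

\subsection{Colouring an Arbitrary Backedge Graph}

Let $X$ be a non-empty finite subset of $W$, and let $<'$ be any total ordering of $X$. Write $G'=B(T_n[X],<')$ and $m=\omega(G')$. A pair $u<v$ of $X$ is \textbf{reversed} if $v<'u$. The edges of $G'$ are the reversed non-edges of $B(T_n[X],<)$ and the edges of $B(T_n[X],<)$ that are not reversed. So the edges $uv$ of $G'$ with $u<v$ are exactly the pairs of the following five types.
\begin{itemize}
\item Type 1: the pair is reversed, and $u\prec_1v$.
\item Type 2: the pair is reversed, and $u\prec_2v$.
\item Type 3: the pair is reversed, $u\prec v$, and $\delta(u,v)=0$.
\item Type 4: the pair is reversed, $u\prec v$, and $\delta(u,v)$ is neither zero nor short.
\item Type 5: the pair is not reversed, $u\prec v$, and $\delta(u,v)$ is short.
\end{itemize}
We say that a colouring of $X$ \textbf{separates} an edge if its ends receive different colours.

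\subsubsection{Reversed Pairs}

\begin{lemma}\label{lem:123}
Some colouring of $X$ with at most $m^3$ colours separates all edges of types 1, 2 and 3.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orders}, the relations $\prec_1$ and $\prec_2$ are partial orders, and so is the relation ``$u\prec v$ and $\delta(u,v)=0$''. Each remains a partial order when intersected with the reverse of $<'$. The edges of each of the three types are therefore the comparable pairs of a partial order on $X$. The chains of this order are cliques of $G'$, so they have at most $m$ elements. Colouring each vertex by the size of a longest chain starting at it separates the edges of that type with at most $m$ colours. Take the product of the three colourings.
\end{proof}

The edges of type 4 need not form a partial order. For these we use the dominating shortest paths that every connected permutation graph has (see \cite{cos}).

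\begin{lemma}\label{lem:4}
Some colouring of $X$ with at most $16m^3$ colours separates all edges of types 1, 2, 3 and 4.
\end{lemma}

\begin{proof}
Let $Y$ be a colour class from Lemma \ref{lem:123}. It suffices to separate the edges of type 4 inside $Y$ with $16$ colours. Let $J$ be the graph on $Y$ whose edges are all the reversed pairs. Since $Y$ contains no edge of type 1 or 2, the ends of every edge of $J$ are comparable under $\prec$. Every edge of type 4 inside $Y$ belongs to $J$, so we may treat each component $C$ of $J$ separately.

Let $z_0,\dots,z_r$ be a shortest path of $J$ from the first vertex of $C$ to its last vertex under $<$. A vertex $y$ of $C$ off this path lies, under $<$, between two consecutive vertices of the path. These two form a reversed pair, so $y$ forms a reversed pair with at least one of them. Hence for each vertex $y$ of $C$ we can choose an index $i(y)$ such that $y$ is equal or adjacent in $J$ to $z_{i(y)}$.

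Fix a partition of $\Z_p$ into four windows. Colour $y$ by the pair consisting of $i(y)$ modulo $4$ and the window containing $\delta(z_{i(y)},y)$. Suppose that $y$ and $y'$ are adjacent in $J$ and have the same colour. Our path is a shortest path, so $|i(y)-i(y')|\leq3$, and therefore $i(y)=i(y')$. Write $z=z_{i(y)}$. Any two of $z,y,y'$ are equal or adjacent in $J$, so they lie in a chain of $\prec$. By \eqref{eq:additive},
\[
\delta(y,y')=\delta(z,y')-\delta(z,y).
\]
This is a difference of two residues in one window, so it is zero or short. Thus $yy'$ is not of type 4.
\end{proof}

\subsubsection{Pairs That Keep Their Order}

The remaining edges are where we use that $p$ is prime. The next lemma is an abstract form of the cubic bound that Bria\'nski, Davies, and Walczak \cite{bdw} obtain for induced subgraphs of their graphs. We need it for an order with fewer relations than $\prec$, so we give a full proof.

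\begin{lemma}\label{lem:residues}
Let $p$ be prime and $1\leq s<p$. Let $\lhd$ be a partial order on a finite set $X$. Suppose that a residue $\delta(u,v)\in\Z_p$ is given for all $u\unlhd v$, with $\delta(u,w)=\delta(u,v)+\delta(v,w)$ whenever $u\unlhd v\unlhd w$. For a chain $C$ with least element $v$, put $\Res(C)=\{\delta(v,c):c\in C\}$.

If $|\Res(C)|\leq s$ for every chain $C$, then $X$ has a colouring with at most $\binom{s+2}{3}$ colours in which $u$ and $v$ have different colours whenever $u\lhd v$ and $\delta(u,v)\neq0$.
\end{lemma}

\begin{proof}
For $v\in X$, let $h(v)$ be the maximum of $|\Res(C)|$ over chains $C$ with least element $v$, and let
\[
D(v)=\{-\delta(u,v):u\unlhd v,\ h(u)=h(v)\}.
\]

\begin{claim}\label{claim:size}
For every $v\in X$, we have $0\in D(v)$ and $|D(v)|\leq h(v)$.
\end{claim}

\begin{claimproof}[Proof of Claim \ref{claim:size}]
Additivity gives $\delta(v,v)=0$, so $0\in D(v)$. Let $C$ be a chain attaining $h(v)$, and let $u\lhd v$ with $h(u)=h(v)$. Then
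\[
\Res(C\cup\{u\})=\{0\}\cup\bigl(\Res(C)+\delta(u,v)\bigr).
\]
This set has at most $h(u)=|\Res(C)|$ elements, so $-\delta(u,v)\in\Res(C)$. Since also $0\in\Res(C)$, we have $D(v)\subseteq\Res(C)$.
\end{claimproof}

\begin{claim}\label{claim:translate}
If $u\lhd v$, $h(u)=h(v)$ and $|D(u)|=|D(v)|$, then $D(v)=D(u)-\delta(u,v)$.
\end{claim}

\begin{claimproof}[Proof of Claim \ref{claim:translate}]
If $w\unlhd u$ and $h(w)=h(u)$, then $-\delta(w,u)-\delta(u,v)=-\delta(w,v)\in D(v)$. So $D(u)-\delta(u,v)$ is a subset of $D(v)$, and the two sets have the same size.
\end{claimproof}

Call two subsets of $\Z_p$ equivalent if one is a translate of the other. Choose a representative $D^*$ of each equivalence class, and number its elements $1,\dots,|D^*|$. By Claim \ref{claim:size}, $D(v)$ is a non-empty proper subset of $\Z_p$. As $p$ is prime, no non-zero translation fixes such a set. There is therefore a unique $t(v)\in\Z_p$ such that $D(v)+t(v)$ is a representative. This representative contains $t(v)$, since $0\in D(v)$. Let $i(v)$ be the number given to $t(v)$ in it.

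Colour $v$ by the triple $(h(v),|D(v)|,i(v))$. We have $1\leq i(v)\leq|D(v)|\leq h(v)\leq s$, so at most $\binom{s+2}{3}$ colours are used. Suppose that $u\lhd v$ have the same colour. By Claim \ref{claim:translate}, the sets $D(u)$ and $D(v)$ have the same representative, and $t(v)=t(u)+\delta(u,v)$. Since $i(u)=i(v)$, we get $t(u)=t(v)$, and so $\delta(u,v)=0$.
\end{proof}

\begin{lemma}\label{lem:5}
If $m<n$, then some colouring of $X$ with at most $20m^3$ colours separates all edges of type 5.
\end{lemma}

\begin{proof}
Write $u\lhd v$ if $u\prec v$ and $u<'v$. This is a partial order on $X$. Let $C$ be a chain of $\lhd$. If $\Res(C)$ had $m+1$ elements in one window, then choosing a vertex of $C$ for each of them would give $m+1$ vertices pairwise joined by edges of type 5. This is impossible, since $\omega(G')=m$.

So $\Res(C)$ has at most $m$ elements in each window, and hence $|\Res(C)|\leq4m$. As $m<n$, it also misses an element of each window of size $n$, so $|\Res(C)|\leq p-1$. Apply Lemma \ref{lem:residues} with $s=\min(4m,p-1)$. Short residues are non-zero, so the resulting colouring separates all edges of type 5. It uses at most $\binom{4m+2}{3}\leq\frac{6m\cdot5m\cdot4m}{6}=20m^3$ colours.
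\end{proof}

\begin{cor}\label{cor:below}
Let $T$ be a non-empty finite subtournament of $T_n$.
\begin{enumerate}
\item[(a)] If $\vomega(T)<n$, then $\vchi(T)\leq320\,\vomega(T)^6$.
\item[(b)] If $>$ is the reverse of $<$, then $\chi(B(T,>))\leq16\,\omega(B(T,>))^3$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $<'$ be an ordering attaining $\vomega(T)$, so that $m=\vomega(T)$. The product of the colourings from Lemmas \ref{lem:4} and \ref{lem:5} is a proper colouring of $G'$ with at most $320m^6$ colours. Now apply Lemma \ref{lem:nss}. For (b), let $<'$ be the ordering $>$. Every pair is then reversed, so there are no edges of type 5, and the colouring from Lemma \ref{lem:4} is proper.
\end{proof}

\subsection{Main Result}

We can now assemble the class.

\newtheorem*{thm:main}{Theorem \ref{thm:main}}
\begin{thm:main}
Let $f:\Z^+\to\Z^+\cup\{\infty\}$ satisfy $f(1)=1$ and $f(n)\geq320n^6$ for $n\geq2$. There is a hereditary class $\mathcal C$ of tournaments such that $\sup\{\vchi(T):T\in\mathcal C,\ \vomega(T)=n\}=f(n)$ for every $n$. Moreover, every member of $\mathcal C$ has a backedge graph whose induced subgraphs $H$ all satisfy $\chi(H)\leq16\,\omega(H)^3$.
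\end{thm:main}

\begin{proof}
For $n\geq2$, let $\mathcal C_n$ consist of the tournaments $T$ that are isomorphic to a finite subtournament of $T_n$ and have $\vchi(T)\leq f(n)$. Let $\mathcal C=\bigcup_{n\geq2}\mathcal C_n$. This class is hereditary, and the last assertion of the theorem follows by applying Corollary \ref{cor:below}(b) to each subtournament.

Let $T\in\mathcal C_n$, and put $m=\vomega(T)$. By Lemma \ref{lem:top}, $m\leq n$. If $m=1$, then $T$ is acyclic and $\vchi(T)=1=f(1)$. If $2\leq m<n$, then $\vchi(T)\leq320m^6\leq f(m)$ by Corollary \ref{cor:below}(a). If $m=n$, then $\vchi(T)\leq f(m)$ by the definition of $\mathcal C_n$. So the supremum never exceeds $f$.

For the other inequality, let $n\geq2$, and let $N$ be an integer with $320n^6\leq N\leq f(n)$. By Lemma \ref{lem:top}, some finite subtournament of $T_n$ has dichromatic number at least $N$. Deleting a vertex lowers the dichromatic number by at most one, so some finite subtournament $T$ of $T_n$ has $\vchi(T)=N$. Then $T\in\mathcal C$. Since $N>320(n-1)^6$, Corollary \ref{cor:below}(a) and Lemma \ref{lem:top} give $\vomega(T)=n$. Take $N=f(n)$ if this is finite, and $N$ arbitrarily large otherwise. The one-vertex tournament deals with $n=1$.
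\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:countable}]
Take $f(n)=2^n+320n^6$ for $n\geq2$, and define $\mathcal C_n$ as in the preceding proof. For an infinite set $A\subseteq\{2,3,\dots\}$, let $\mathcal C_A=\bigcup_{n\in A}\mathcal C_n$. That proof shows that $\mathcal C_A$ is hereditary and $\vchi$-bounded, and that for each $n\in A$ it has a member with clique number $n$ and dichromatic number $f(n)$. So it is not polynomially $\vchi$-bounded.

Suppose that $A\cap A'$ is finite. Let $T\in\mathcal C_n\cap\mathcal C_{n'}$, where $n\in A$ and $n'\in A'$. If $\vomega(T)<\max(n,n')$, then $\vchi(T)\leq320\,\vomega(T)^6$ by Corollary \ref{cor:below}(a). Otherwise $n=n'\in A\cap A'$ by Lemma \ref{lem:top}, and $\vchi(T)\leq f(n)$ is bounded by a constant depending only on $A\cap A'$. Hence $\mathcal C_A\cap\mathcal C_{A'}$ is polynomially $\vchi$-bounded.

There are uncountably many infinite subsets of $\{2,3,\dots\}$ with pairwise finite intersections; for instance, identify this set with the nodes of an infinite binary tree and take the branches. Each $\mathcal O_i$ is included in at most one of the corresponding classes $\mathcal C_A$. So one of these classes includes no $\mathcal O_i$.
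\end{proof}

\section{Poset Tournaments}\label{sec:poset}

We finish by proving Theorem \ref{thm:poset}. As with the chordal example in \cite{crossing}, we give two orderings of one tournament. The first has a triangle-free backedge graph of large chromatic number, and the second shows that the tournament belongs to the class.

In a poset $P$, an element $v$ \textbf{covers} $u$ if $u<_Pv$ and there is no $w$ with $u<_Pw<_Pv$. The \textbf{cover graph} of $P$ joins each element to those that cover it, and it is triangle-free. A poset has \textbf{dimension at most two} if its order is the intersection of two total orderings.

\begin{theorem}[K\v{r}\'i\v{z} and Ne\v{s}et\v{r}il \cite{kn}]\label{thm:kn}
The cover graphs of finite posets of dimension at most two have unbounded chromatic number.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
By Theorem \ref{thm:kn}, there is a poset $P$, the intersection of total orderings $<_1$ and $<_2$, whose cover graph $G$ has $\chi(G)\geq2k$. Let $T$ be the tournament with $B(T,<_1)=G$. Since $G$ is triangle-free, $\vomega(T)\leq2$, and Lemma \ref{lem:nss} gives $\vchi(T)\geq k$.

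We determine the forward arcs of $T$ under $<_2$. Let $u<_2v$. If $v<_1u$, then $u$ and $v$ are incomparable in $P$. They are thus non-adjacent in $G$, and so $v\to u$. If $u<_1v$, then $u<_Pv$, and $u\to v$ exactly when $v$ does not cover $u$. The forward arcs are therefore the pairs $u<_Pv$ such that $v$ does not cover $u$. This relation is transitive, because $w$ does not cover $u$ when $u<_Pv<_Pw$. Hence $T$ is a poset tournament.
\end{proof}

\end{document}
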